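\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\g}{\mathfrak g}
\newcommand{\G}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\coker}{coker}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

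\begin{document}
\title[Grassmannian Vertex Operator Algebras]{Truncations, Determinant Formula, and Triality for Grassmannian Vertex Operator Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The diagonal commutant in a tensor product of two affine vertex algebras of $\mathfrak{sl}_N$ extends to a family with three complex parameters, the Grassmannian vertex operator algebra. Eberhardt and Proch\'azka conjectured that this family truncates only along hyperplanes of a certain form. Our first main result proves this for the family of commutants. It gives the exact list of hyperplanes and, at every point, the weight of the first null vector. Our second main result is a closed formula for the Shapovalov determinant in every weight. Both results hold for any number of tensor factors. We also establish the triality symmetry of the family and compute the characters of all its generic truncations.
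\end{abstract}

\maketitle

\section{Introduction}

\subsection{} Let $V^k$ be the universal affine vertex algebra of $\g=\mathfrak{sl}_N$ at level $k$, and let $L_k$ be its simple quotient. Fix $n\geq 3$ and consider the commutant of the diagonal action,
\begin{equation}\label{coset}
(V^{k_1}\otimes\cdots\otimes V^{k_{n-1}})^{\g[t]}.
\end{equation}
In a given weight and for large $N$, its structure constants are rational functions of $N$ and the levels. Allowing $N$ to be complex produces a family $\G$ of vertex operator algebras, which we define in Section 3. For $n=3$ this is the \emph{Grassmannian vertex operator algebra} of Eberhardt and Proch\'azka \cite{EP}, and for larger $n$ it is their flag manifold algebra. Put
\[
k_n=-2N-k_1-\cdots-k_{n-1},\qquad \nu_i=k_i+N,\qquad\text{so that}\qquad N=\frac{\nu_1+\cdots+\nu_n}{n-2}.
\]
The parameter space is $\Omega=\{\nu\in\C^n\mid N\nu_1\cdots\nu_n\neq0\}$, and $\G(\nu)$ denotes the member of the family at $\nu$.

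The family is said to \emph{truncate} along a hypersurface if it acquires a proper nonzero ideal there. For $n=3$ it is conjectured in \cite[\S7.2, (7.7)]{EP} that every such hypersurface has an equation
\begin{equation}\label{conj}
(1-N_1)\nu_1+(1-N_2)\nu_2+(1-N_3)\nu_3+N_0=0
\end{equation}
with integers $N_0,\dots,N_3$. For $1\leq i\leq n$, $m\in\Z_{\geq0}$ and $j\in\Z$ with $(m,j)\neq(0,0)$, define
\[
H_{i,m,j}=\{\nu\in\Omega\mid m\nu_i=N+j\}.
\]
These hyperplanes are distinct, except that $H_{i,0,j}$ does not depend on $i$. We prove

\begin{theorem}\label{thm1}
Let $\nu\in\Omega$. Then $\G(\nu)$ is simple if and only if $\nu$ lies on none of the hyperplanes $H_{i,m,j}$. If it is not simple, the lowest weight of its maximal ideal is
\[
\min\{(m+1)(|j|+1)\mid \nu\in H_{i,m,j}\}.
\]
\end{theorem}

For $n=3$, $H_{i,m,j}$ is the hyperplane \eqref{conj} with $N_i=m$, $N_0=j$ and the other two integers zero. Thus the conjecture holds for $\G$, and only a part of the conjectured list occurs. The divisors $N=0$ and $\nu_i=0$, which we removed from the parameter space, are themselves of the form \eqref{conj}.

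\subsection{} Theorem \ref{thm1} is a consequence of a determinant formula. Set $w=\tau-2+\tau^{-1}$ and
\begin{align}
Z&=\prod_{a\geq1}\frac{(1-q^a)^{n-1}}{1-(n-1)q^a},\label{Z}\\
\Phi_m&=\frac1w\Biggl(\,\prod_{a\geq1}\biggl(\frac{(1-q^{m+a})^2}{(1-\tau q^{m+a})(1-\tau^{-1}q^{m+a})}\biggr)^{(n-2)(n-1)^{a-1}}-1\Biggr).\label{Phi}
\end{align}
Define integers $e_{m,j}(d)$ by $Z\Phi_m=\sum_{j,d}e_{m,j}(d)\tau^jq^d$. Let $\det_d$ be the determinant of the invariant bilinear form of $\G$ in weight $d$. It is a regular function on $\Omega$, defined up to a unit.

\begin{theorem}\label{thm2}
The graded rank of $\G$ is $Z$, and for every $d\geq0$,
\[
{\det}_d=\prod_{j\neq0}(N+j)^{e_{0,j}(d)}\ \prod_{i=1}^n\ \prod_{m\geq1}\ \prod_{j\in\Z}(m\nu_i-N-j)^{e_{m,j}(d)}.
\]
\end{theorem}

The factors with $m=0$ come from trace identities for matrices, and those with $m\geq1$ come from singular vectors of affine Lie algebras. A single generating function governs both kinds.

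\subsection{} The name of the family comes from level-rank duality. Let $k_1,\dots,k_{n-1}$ be positive integers with sum $K$, and let $\mathfrak l\subset\mathfrak{sl}_K$ be the Levi subalgebra with these block sizes. Jiang and Lin \cite[Theorem 1.2]{JL} proved that $(L_{k_1}\otimes\cdots\otimes L_{k_{n-1}})^{\g[t]}$ is isomorphic to the commutant $L_N(\mathfrak{sl}_K)^{\mathfrak l[t]}$. For $n=3$ the latter is the coset attached to a Grassmannian. Neither description shows the symmetry that involves $\nu_n$.

\begin{theorem}\label{thm3}
There are isomorphisms of vertex operator algebras $\G(\nu)\cong\G(\sigma\nu)$ for $\sigma\in S_n$, and $\G(\nu)\cong\G(-\nu)$. They are induced by isomorphisms of families over $\Omega$.
\end{theorem}

For $n=3$ the $S_3$-symmetry is called triality. In \cite{EP} the symmetries of Theorem \ref{thm3} were obtained by physical arguments and checked on operator products of low weight. That paper also computes the series $Z$, and it proposes the list \eqref{conj} on the basis of partial data.

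\subsection{} On the plane $k_1=1$, the Grassmannian algebra truncates to the two-parameter algebra $\mathcal W_\infty$, which was constructed by Linshaw \cite{Lin}. Truncations of $\mathcal W_\infty$ are studied in \cite{PR,CL}. That algebra has one generator in each weight $d\geq 2$, whereas the number of generators of $\G$ grows exponentially with the weight. Our proof does not use generators and relations.

The tools we use are known. Vertex algebras in complex rank are treated in \cite{E,R,Ze}, using Deligne's category \cite{D}. Relative semi-infinite cohomology, with its duality and vanishing theorems, goes back to \cite{F,FGZ}. The determinant of $V^k$ for a fixed $N$ is due to Gorelik and Kac \cite{GK}, and the stable multiplicities that we need are due to Stanley \cite{St}. The stable form of the Weyl--Kac formula was found by Pakharev \cite{Pa}.

\subsection{} We should be precise about the scope of Theorem \ref{thm1}. Our family is the full commutant over the coordinate ring of $\Omega$. One may also work with a smaller form, such as the one spanned by products of a few chosen fields. Its determinant can have extra factors, at places where the chosen fields fail to generate. These factors are squares, they do not correspond to ideals of the commutant, and we do not classify them. For $n=3$ we show that the $H_{i,m,j}$ are exactly the hypersurfaces along which \emph{every} form degenerates (Corollary \ref{intrinsic}). In this sense the list does not depend on any choice.

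\subsection{} The method is to replace $\G$ by the relative semi-infinite complex $C$ of $V^{k_1}\otimes\cdots\otimes V^{k_n}$, in which the $n$ factors have equal roles. At a general point of any hypersurface, the cohomology of $C$ is concentrated in degree zero. Hence $\det_d$ is an alternating product of determinants on the terms of $C$. Each of these splits into a free field determinant and one factor for each $V^{k_i}$, and all the pieces can be computed with symmetric functions.

\subsection{} Section 2 collects the background material. In Section 3 we construct $\G$ and prove Theorem \ref{thm3}. Theorems \ref{thm2} and \ref{thm1} are proved in Section 4. In Section 5 we identify the truncations and compute their characters. Section 6 contains an application and examples.

\section{Preliminaries}

\subsection{} Let $W=\bigoplus_{d\geq0}W_d$ be a vertex operator algebra with $W_0=\C\one$ and $W_1=0$. It has a unique invariant bilinear form with $(\one,\one)=1$, and the radical of this form is the unique maximal ideal \cite{Li}. We write $\overline W$ for the simple quotient. The product $a_{(1)}b$ on $W_2$ is commutative, and half the conformal vector is its identity. So a graded isomorphism between two such algebras preserves the conformal vector.

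\subsection{} We use the notation of \cite{M} for symmetric functions, and $*$ is the Kronecker product. If $F$ is a series with integer coefficients, $p_r[F]$ is obtained by raising all variables to the $r$th power, and $\Exp[F]=\exp\sum_{r\geq1}p_r[F]/r$. We have
\begin{equation}\label{cauchy}
\Exp[ABF]=\sum_{|\la|=|\mu|}s_\la[A]\,s_\mu[B]\,(s_\la*s_\mu)[F].
\end{equation}
For $0\leq u<r$ let $\eta^r_u=(r-u,1^u)$. Then $s_{\eta^r_u}[1-\tau]=(-\tau)^u(1-\tau)$, and $s_\la[1-\tau]=0$ for all other nonempty $\la$. Throughout the paper,
\[
U=\frac{(n-2)q}{1-q},\qquad X=\frac U{1-U}=\frac{(n-2)q}{1-(n-1)q}.
\]
In this notation \eqref{Z} and \eqref{Phi} read
\[
Z=\Exp[-U]\prod_{r\geq1}\frac1{1-p_r[U]},\qquad \Phi_m=\frac{\Exp[wq^mX]-1}{w}.
\]

\begin{lem}\label{lead}
We have $e_{m,j}(d)=0$ for $d<(m+1)(|j|+1)$, and $e_{m,j}(d)=\binom{n-2+|j|}{|j|+1}$ for $d=(m+1)(|j|+1)$.
\end{lem}

\begin{proof}
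Write $q^mX=\sum_a y_a$ as a sum of monomials. Exactly $n-2$ of them equal $q^{m+1}$, and the others have higher degree. With $\phi(y)=y/((1-\tau y)(1-\tau^{-1}y))$ we have $\Exp[wy]=1+w\phi(y)$. Hence
\[
\Phi_m=\sum_{I\neq\emptyset}w^{|I|-1}\prod_{a\in I}\phi(y_a),
\]
where $I$ runs over finite sets of indices. The part of degree $r$ in the $y_a$ is invariant under $\tau\mapsto\tau^{-1}$. It has degree $r-1$ in $\tau$, with top coefficient $h_r(y_1,y_2,\dots)$. So the lowest term in the coefficient of $\tau^j$ is that of $h_{|j|+1}(y_1,y_2,\dots)$. The lemma follows because $Z$ has constant term $1$.
\end{proof}

\subsection{}\label{interp} We recall how invariants are continued to complex rank \cite{D,E,R,Ze}. Let $G=GL_N$, and give $\g$ the form $\tr(xy)$. Let $E$ be a superspace graded by positive weights, with finite-dimensional pieces, and put $\cS(E)=\Sym(\g\otimes E)$. Each $e\in E$ gives a traceless matrix $X_e$ with entries in $\cS(E)$. The invariants $\cS(E)^G$ are generated by the traces $\tr(X_{e_1}\cdots X_{e_r})$, $r\geq2$. In weights at most $N$, the only relations are multilinearity, cyclicity and supercommutativity.

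Let $\A=\C[N^{\pm1}]$, with $N$ now a variable. Let $\cT(E)$ be the free supercommutative $\A$-algebra on the space of cyclic words of length at least two in $E$. This is $\Hom(\one,\cS(E))$ computed in Deligne's category over $\A$. For a positive integer $N$, evaluation $\cT(E)\to\cS(E)^G$ is surjective. After specializing $N$, it is bijective in weights at most $N$.

Consider an operation built from the bracket, the form, its inverse and permutations, by a formula independent of $N$. It acts on $\cT(E)$ with coefficients in $\A$, because the inverse of the form is $\sum e_{ab}\otimes e_{ba}-N^{-1}1\otimes1$ and each closed index loop contributes $N$. An identity between such operations holds over $\A$ as soon as it holds for all large integers $N$.

An even, nondegenerate, weight-preserving pairing on $E$ induces the \emph{Wick form} on $\cS(E)$ and $\cT(E)$. Different polynomial degrees are orthogonal for it. In degree $r$ it is $r!$ times the restriction to supersymmetric tensors of the product pairing on $(\g\otimes E)^{\otimes r}$.

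\subsection{} In the rest of this section $N\geq2$ is an integer. Let $\rho_a=(N+1)/2-a$ for $1\leq a\leq N$, and put $\kappa(\mu)=(\mu,\mu+2\rho)/2$. For any integral weight $\mu$, let $\chi_\mu$ be given by Weyl's character formula. Thus $\chi_\mu$ is zero or, up to sign, an irreducible character. For partitions $\la,\mu$, let $[\la,\mu]$ be the weight $(\la_1,\la_2,\dots,0,\dots,-\mu_2,-\mu_1)$. We write $\langle f\rangle$ for the multiplicity of the trivial character of $G$ in $f$. Let $\psi^r=\sum_\beta e^{r\beta}$, the sum over the weights of $\g$ with multiplicities.

\begin{lem}\label{adams}
If $N\geq2r$, then
\[
\psi^r=(r-1)+\sum_{u,v=0}^{r-1}(-1)^{u+v}\chi_{[\eta^r_u,\eta^r_v]},\qquad
\kappa([\eta^r_u,\eta^r_v])=r(N+r-1-u-v).
\]
\end{lem}

\begin{proof}
Since $\psi^r$ is invariant under the Weyl group, $\psi^r=\sum_\beta\chi_{r\beta}$. The zero weights contribute $N-1$. For $\beta=\epsilon_a-\epsilon_b$, the vector $\rho+r\beta$ has distinct entries in two cases only. If $a=b+r$, then $\chi_{r\beta}=-1$; there are $N-r$ such roots. If $a=u+1$ and $b=N-v$ with $u,v<r$, sorting the entries gives $\chi_{r\beta}=(-1)^{u+v}\chi_{[\eta^r_u,\eta^r_v]}$. The function $\kappa$ is invariant under the dot action, and $\kappa(r\beta)=r(b-a+r)$.
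\end{proof}

\subsection{} Let $E_0$ be even, with one basis vector $e_m$ in each weight $m\geq1$ and pairing $(e_m,e_{m'})=-m\delta_{mm'}$. By symmetrization we identify $V^k$ with the graded $G$-module $V=\cS(E_0)$. Then $\ch V=\Exp[\frac q{1-q}\ch\g]$. The invariant form on $V^k$ is determined by $(\one,\one)=1$ and $(J_mu,v)=-(u,J_{-m}v)$ for the currents $J$. Write it as
\[
(u,v)=(P(k+N)u,v)_{\rm Wick}.
\]
The operator $P(\xi)$ commutes with $G$. Let $P_{d,\la}(\xi)$ be its determinant on the multiplicity space of $\chi_\la$ in $V_d$. For a virtual character $f$, let $f_{\{c\}}$ be the part of $f$ made of irreducible characters $\chi_\la$ with $\kappa(\la)=c$.

\begin{lem}\label{GK}
The polynomials $P_{d,\la}$ are monic, and for every $z\in\C$,
\begin{equation}\label{sum}
\sum_{d,\la}(\ord_{\xi=z}P_{d,\la})\,q^d\chi_\la=\ch V\cdot\sum_{m,r\geq1}q^{mr}(\psi^r)_{\{mrz\}}.
\end{equation}
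In particular $V^k$ is simple if $k+N\notin\Q_{\geq0}$.
\end{lem}

\begin{proof}
Let $u,v$ have polynomial degrees $r,s$. When $(u,v)$ is computed by commuting modes, each factor $k$ uses up at least one mode of $u$ and one of $v$. So $(u,v)$ has degree at most $\min(r,s)$ in $k$. For $r=s$, the coefficient of $k^r$ is the Wick form. Divide the rows of degree $r$ in the matrix of $P$ by $k^r$ and let $k\to\infty$. The limit is block unitriangular, so $P_{d,\la}$ is monic.

Our form differs from the Shapovalov form by the Chevalley involution. By \cite[\S1.2]{GK}, the Shapovalov determinant of $V^k$ in weight $k\Lambda_0-\eta$ is a nonzero constant times
\[
\prod_{r\geq1}\prod_\gamma\prod_\alpha\varphi(r\gamma+\alpha)^{\,d(\alpha)\mathsf K(\eta-r\gamma-\alpha)},\qquad
\varphi(\zeta)=(k\Lambda_0+\hat\rho,\zeta)-\tfrac12(\zeta,\zeta).
\]
Here $\gamma$ runs, with multiplicities, over the positive affine roots that are not roots of $\g$. Also $\mathsf K$ is the affine Kostant partition function, and $D=\sum d(\alpha)e^{-\alpha}$ is the Weyl denominator of $\g$.

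Write $\gamma=m\delta-\beta$, with $\beta$ a weight of $\g$, and put $\mu=r\beta-\alpha$. Then $\varphi(r\gamma+\alpha)=mr\xi-\kappa(\mu)$, where $\xi=k+N$. The generating function of $\mathsf K$ is $D^{-1}\ch V$. So the pair $(m,r)$ contributes to the left side of \eqref{sum} the product of $q^{mr}D^{-1}\ch V$ with the sum of those terms $e^\mu$ of $D\psi^r$ for which $\kappa(\mu)=mrz$. By Weyl's formula this sum is $D(\psi^r)_{\{mrz\}}$, which proves \eqref{sum}. The last assertion holds because $\kappa(\la)\in\Q_{\geq0}$ for dominant $\la$.
\end{proof}

\section{The Grassmannian Algebra and Its Symmetries}

First let $N\geq2$ be an integer. Choose an orthonormal basis of $\g$, with structure constants $f_{\alpha\beta\gamma}$. Let $\Lambda$ be the Fock space of odd operators $b^\alpha_m,c^\alpha_m$ $(m\neq0)$ with
\[
[b^\alpha_m,c^\beta_{m'}]_+=\delta_{\alpha\beta}\delta_{m,-m'}.
\]
The modes with $m>0$ kill the vacuum. The operators $b$ and $c$ have ghost numbers $-1$ and $1$.

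Let $M$ be a $\widehat\g$-module of level $k_1+\cdots+k_{n-1}$. We always assume that $M$ is $\Z_{\geq0}$-graded, with pieces that are finite-dimensional representations of $PGL_N$. Since $k_1+\cdots+k_n=-2N$, we have the relative semi-infinite complex \cite{F,FGZ}
\[
C(M)=(M\otimes V^{k_n}\otimes\Lambda)^G,
\]
graded by ghost number, with differential
\[
Q=\sum_{m\neq0}c^\alpha_{-m}J^\alpha_m-\frac12\sum_{m,\,m',\,m+m'\neq0}f_{\alpha\beta\gamma}:\!c^\alpha_{-m}c^\beta_{-m'}b^\gamma_{m+m'}\!:\,.
\]
Here $J$ acts diagonally on $M\otimes V^{k_n}$, and repeated Greek indices are summed. If $M=V^{k_1}\otimes\cdots\otimes V^{k_{n-1}}$, then $C(M)$ is a vertex superalgebra and $Q$ is a derivation.

The vectors that involve neither $b$ nor the currents of $V^{k_n}$ form a subcomplex $B(M)$. It lies in nonnegative degrees. On $B^0(M)=M^G$ we have $Q=\sum_{m>0}c^\alpha_{-m}J^\alpha_m$, so $H^0(B(M))=M^{\g[t]}$.

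The anti-involution
\begin{equation}\label{anti}
J_m\mapsto-J_{-m},\qquad b_m\mapsto b_{-m},\qquad c_m\mapsto c_{-m}
\end{equation}
sends $Q$ to $-Q$. It defines a nondegenerate form on $\Lambda$, which is a Wick form. If $M'$ is the contragredient of $M$, we obtain a pairing of $C^\ell(M)$ with $C^{-\ell}(M')$ for which $Q$ is skew-adjoint.

We now pass to complex rank. Let $E_1,\dots,E_n$ be copies of $E_0$. Let $E_b,E_c$ be odd copies, of ghost numbers $-1,1$, paired with each other. Put $E=E_1\oplus\cdots\oplus E_n\oplus E_b\oplus E_c$. By symmetrization,
\[
V^{k_1}\otimes\cdots\otimes V^{k_n}\otimes\Lambda=\cS(E).
\]
The vertex products, the operator $Q$ and the form given by \eqref{anti} are operations of the kind described in \S\ref{interp}, polynomial in the levels. Let $R$ be the coordinate ring of $\Omega$. We obtain a differential graded vertex superalgebra
\[
C=\cT(E)\otimes_\A R
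\]
with a bilinear form. Each weight space $C_d$ is a bounded complex of free $R$-modules of finite rank. Let $B\subset C$ be the subcomplex involving no letters from $E_n\oplus E_b$.

\begin{defn}
Put $\G=H^0(B)=\ker(Q|_{B^0})$, and $\G(\nu)=\G\otimes_R\C_\nu$ for $\nu\in\Omega$.
\end{defn}

Thus $\G$ is the commutant \eqref{coset} formed over $R$. It is a vertex algebra with $\G_0=R\one$ and $\G_1=0$. The usual coset conformal vector has denominators $\nu_1,\dots,\nu_n$, so it lies in $\G$. The form on $C$ restricts to the invariant form of $\G$.

Each $\G_d$ is finitely generated and torsion-free. It is therefore free over the local ring of any prime divisor of $\Omega$, and its Gram determinant has a well-defined order there. Since $R$ is factorial, these orders determine an element $\det_d\in R$ up to a unit.

\begin{lem}\label{shapiro}
The inclusion $B(M)\subset C(M)$ is a quasi-isomorphism. So is the inclusion $B\otimes_RR'\subset C\otimes_RR'$, for every $R$-algebra $R'$.
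\end{lem}

\begin{proof}
Filter the quotient complex by the number of letters from $E_n$ minus the ghost number. The filtration is finite in each weight, and $Q$ preserves it. The only terms of $Q$ that can increase the number of letters from $E_n$ are $c_mJ^{(n)}_{-m}$ with $m>0$, where $J^{(n)}$ acts on $V^{k_n}$. They increase it by at most one. So the associated graded differential is the derivation $b_{-m}\mapsto J^{(n)}_{-m}$. Its anticommutator with the derivation $J^{(n)}_{-m}\mapsto b_{-m}$ counts the letters from $E_n\oplus E_b$. This number is positive on the quotient, which is therefore acyclic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
By Lemma \ref{shapiro}, the inclusion of $\G$ in $C$ gives an isomorphism of graded vertex algebras $\G\cong H^0(C)$. The group $S_n$ acts on $C$ by permuting the $E_i$ and the $\nu_i$ simultaneously, and this action commutes with $Q$. This proves the first assertion.

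For the second, evaluate the operations of \S\ref{interp} on a purely odd space of large dimension $N'$, using the supertrace. Then $N$ takes the value $-N'$, and the Lie algebra is $\mathfrak{sl}_{N'}$ with the form $-\tr(xy)$. Level $-k$ for this form is level $k$ for the usual form. Each matrix $X_e$ and each trace changes sign. So this evaluation at $-\nu$ agrees with the usual evaluation at $\nu$, after each cyclic word of length $r$ is multiplied by $(-1)^{r+1}$. As this holds for all large $N'$, these signs together with $\nu\mapsto-\nu$ define an automorphism of the vertex algebra $B^0$ that preserves $\G$.
\end{proof}

We call $\nu\in\Omega$ \emph{$d$-good} if $H^\ell(C_d\otimes_R\C_\nu)=0$ for all $\ell\neq0$. Over the local ring of such a point, $C_d$ is the direct sum of a contractible complex and a free module in degree zero. Hence $\G_d$ is free near $\nu$, and
\[
\G(\nu)_d=H^0(C_d\otimes_R\C_\nu).
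\]
The next two lemmas supply good points.

\begin{lem}\label{van1}
Let $N\geq2$ be an integer and $\nu_n\notin\Q_{\geq0}$. Then $H^\ell(C(M))=0$ for all $M$ and all $\ell\neq0$, and the functor $M\mapsto M^{\g[t]}$ is exact. If moreover $N\geq d$, then $\nu$ is $d$-good.
\end{lem}

\begin{proof}
The cohomology in negative degrees vanishes by Lemma \ref{shapiro}. By Lemma \ref{GK} the form on $V^{k_n}$ is nondegenerate, so $C(M)$ and $C(M')$ are dual complexes. Hence the cohomology in positive degrees vanishes too. Exactness follows from the long exact sequence. For $N\geq d$, evaluation identifies $C_d\otimes_R\C_\nu$ with $C(V^{k_1}\otimes\cdots\otimes V^{k_{n-1}})_d$.
\end{proof}

\begin{lem}\label{van2}
Fix $d$ and nonzero complex numbers $N,\nu_2,\dots,\nu_{n-1}$. For all but finitely many $k_1$, the point $\nu$ is $d$-good. If $N$ is a positive integer, then for all but finitely many $k_1$, evaluation maps $\G(\nu)_d$ onto the weight $d$ part of \eqref{coset}.
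\end{lem}

\begin{proof}
By Lemma \ref{shapiro} we may work with $B_d$. Put $k_1=\varepsilon^{-2}$. Rescale each monomial with $a$ letters from $E_1$ and ghost number $\ell$ by $\varepsilon^{a-\ell}$.

A term of $Q$ coming from the currents of $V^{k_1}$ contains a factor $k_1^s$ with $s\in\{0,1\}$, and it changes $a$ to some $a'\leq a-s$. After rescaling it carries the factor $\varepsilon^{a-a'+1-2s}$. The exponent is nonnegative, and it vanishes only when $s=1$ and $a'=a-1$. All other terms of $Q$ carry the factor $\varepsilon$. So the rescaled differential is polynomial in $\varepsilon$, and its value at $\varepsilon=0$ is the derivation $J^{(1)}_{-m}\mapsto m\,c_{-m}$.

The anticommutator of this derivation with the derivation $c_{-m}\mapsto m^{-1}J^{(1)}_{-m}$ is $a+\ell$. Thus there is no cohomology in positive degrees at $\varepsilon=0$. By semicontinuity the same holds for all but finitely many $\varepsilon$.

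If $N$ is a positive integer, the kernel of evaluation on $B_d$ is independent of $k_1$. It is stable under $Q$, the rescaling and both derivations. The same argument shows that its $H^1$ vanishes for all but finitely many $k_1$, which gives the surjectivity.
\end{proof}

\section{The Determinant Formula}

We first record the stable multiplicities. The following is a form of a theorem of Stanley \cite{St}, and we include its short proof.

\begin{lem}\label{stable}
Let $|\la|=|\mu|$. Modulo any fixed power of $q$, for all large $N$,
\[
\bigl\langle\chi_{[\la,\mu]}(\ch V)^{n-2}\bigr\rangle=Z\cdot(s_\la*s_\mu)[X].
\]
\end{lem}

\begin{proof}
Let $p_r$ and $\bar p_r$ be the power sums in the eigenvalues of an element of $G$ and of its inverse. Put $u_r=p_r[U]$. Then
\[
(\ch V)^{n-2}=\Exp[-U]\exp\sum_r\frac{u_rp_r\bar p_r}r.
\]
For large $N$, Koike's formula \cite{Ko} reads $\chi_{[\la,\mu]}=\sum_\zeta(-1)^{|\zeta|}s_{\la/\zeta}\,\bar s_{\mu/\zeta'}$. With $a_r=p_r[A]$ and $b_r=p_r[B]$, it is equivalent to
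\[
\sum_{\la,\mu}\chi_{[\la,\mu]}s_\la[A]s_\mu[B]=\exp\sum_r\frac{a_rp_r+b_r\bar p_r-a_rb_r}r.
\]
In degrees at most $N$, Schur orthogonality gives $\langle\prod_rp_r^{\alpha_r}\bar p_r^{\beta_r}\rangle=\prod_r\delta_{\alpha_r\beta_r}r^{\alpha_r}\alpha_r!$. So the computation factors over $r$, and
\[
\Bigl\langle\exp\frac{up_r\bar p_r+ap_r+b\bar p_r}r\Bigr\rangle
=\sum_{h,l\geq0}\binom{h+l}{l}u^h\frac{(ab/r)^l}{l!}
=\frac1{1-u}\exp\frac{ab}{r(1-u)}.
\]
Since $(1-u_r)^{-1}-1=p_r[X]$, the generating function of the multiplicities is $Z\Exp[ABX]$. Now apply \eqref{cauchy}.
\end{proof}

The space $E$ has supercharacter $U$, so $\cS(E)$ has supercharacter $(\ch V)^{n-2}$. Taking $\la=\mu=\emptyset$ in Lemma \ref{stable}, we find
\begin{equation}\label{euler}
\sum_{\ell,d}(-1)^\ell(\operatorname{rank}C^\ell_d)\,q^d=Z.
\end{equation}

Let $\Delta^\ell_d\in\A$ be the determinant of the Wick pairing between $\cT(E)^\ell_d$ and $\cT(E)^{-\ell}_d$.

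\begin{lem}\label{wick}
Up to a unit of $\A$, $\Delta^\ell_d$ is a product of factors $N+j$ with $j\in\Z$ and $0<|j|<d$. For $j\neq0$,
\[
\sum_\ell(-1)^\ell\ord_{N=-j}\Delta^\ell_d=e_{0,j}(d).
\]
\end{lem}

\begin{proof}
Define $\cT^+(E)$ in the same way as $\cT(E)$, with $\mathfrak{gl}_N$ in place of $\g$. Then
\[
\cT^+(E)=\bigoplus_{r\geq0}(\A[S_r]\otimes E^{\otimes r})^{S_r},
\]
where $S_r$ acts on $\A[S_r]$ by conjugation. Two permutations $\sigma,\sigma'$ pair to $N^{\cyc(\sigma\sigma')}$, where $\cyc$ is the number of cycles. So the Gram matrix is a constant invertible matrix times the matrix of the central element $\sum_\pi N^{\cyc(\pi)}\pi$.

By \cite{Ju}, this element acts on the block $\End(S^\la)$ of $\A[S_r]$ by $\prod_{\square\in\la}(N+\ct\square)$, where $\ct$ is the content. The summand $(\End(S^\la)\otimes E^{\otimes r})^{S_r}$ lies in weights at least $r$ and has supercharacter $(s_\la*s_\la)[U]$. Put $b_\la=\sum_{\square\in\la}\tau^{\ct\square}$. The alternating sum of the orders at $N=-j$ for $\cT^+(E)$ is then the coefficient of $\tau^j$ in
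\[
F=\sum_\la b_\la\,(s_\la*s_\la)[U].
\]

To compute $F$, consider the operator on symmetric functions
\[
\Gamma(z)=\exp\Bigl(\sum_r\frac{1-\tau^{-r}}rp_rz^r\Bigr)\exp\Bigl(-\sum_r(1-\tau^r)z^{-r}\frac\partial{\partial p_r}\Bigr).
\]
Its constant term $\Gamma_0$ is Macdonald's operator with both parameters equal to $\tau$, and $\Gamma_0s_\la=(1+wb_\la)s_\la$; see \cite[Ch.~VI]{M} and \cite{AMOS}. Let $T$ be the algebra endomorphism $p_r\mapsto u_rp_r$. Its diagonal entry at $s_\la$ is $(s_\la*s_\la)[U]$. Hence
\[
\tr(\Gamma(z)T)=\tr(\Gamma_0T)=\tr T+wF.
\]
We compute the same trace in the basis of power sums. On polynomials in one variable $p$, with $Tp^a=u^ap^a$,
\[
\tr\bigl(e^{\alpha p}e^{\beta\partial/\partial p}T\bigr)=\sum_{a,l}\binom al\frac{(\alpha\beta)^l}{l!}u^a=\frac1{1-u}\exp\frac{\alpha\beta u}{1-u}.
\]
For $p=p_r$ we have $\alpha\beta=p_r[w]/r$. Thus $\tr(\Gamma(z)T)=\tr T\cdot\Exp[wX]$, and
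\[
F=\Phi_0\prod_r(1-u_r)^{-1}.
\]

Finally, the splitting $\mathfrak{gl}_N=\g\oplus\C1$ gives $\cT^+(E)=\cT(E)\otimes\Sym(E)$, with the product form. The determinants on $\Sym(E)$ are units of $\A$. So the generating function of the orders at $N=-j$, graded by weight and ghost number, is that for $\cT^+(E)$ divided by the character of $\Sym(E)$. It is zero for $j\notin\Z$, and it is divisible by $q^{|j|+1}$ for $j\in\Z$. Its alternating version is the coefficient of $\tau^j$ in $\Exp[-U]F=Z\Phi_0$.
\end{proof}

Let $D^\ell_d\in R$ be the determinant of the form on $C^\ell_d\times C^{-\ell}_d$.

\begin{lem}\label{terms}
Up to a unit of $R$,
\[
D^\ell_d=\Delta^\ell_d\,\prod_{i=1}^n\prod_{m\geq1}\prod_{j\in\Z}(m\nu_i-N-j)^{e^\ell_{m,j}(d)}.
\]
The exponents are nonnegative integers. They vanish unless $(m+1)(|j|+1)\leq d$, and $\sum_\ell(-1)^\ell e^\ell_{m,j}(d)=e_{m,j}(d)$.
\end{lem}

\begin{proof}
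The form on $\cT(E)$ is defined for independent values of $N,\nu_1,\dots,\nu_n$, and we treat them as independent in this proof. Let $N$ be a large integer. The form is obtained from the Wick form by applying $P(\nu_1)\otimes\cdots\otimes P(\nu_n)\otimes1$. Hence
\[
D^\ell_d=\Delta^\ell_d\prod_{i=1}^nP^\ell_d(\nu_i),
\]
where $P^\ell_d(\xi)$ is the determinant on $(\cS(E)^\ell_d)^G$ of $P(\xi)$ acting in one tensor factor. This is a product of polynomials $P_{d',\la}$, so it is monic. Multiply \eqref{sum} by the character of the other factors and take invariants. This gives
\begin{equation}\label{orders}
\sum_d(\ord_{\xi=z}P^\ell_d)\,q^d=\sum_{m,r\geq1}q^{mr}\bigl\langle(\psi^r)_{\{mrz\}}\ch\cS(E)^\ell\bigr\rangle.
\end{equation}

Only terms with $mr\leq d$ matter in weight $d$. By Lemma \ref{adams}, the nonzero roots of $P^\ell_d$ are among the numbers $(N+j)/m$ with $1\leq m\leq d$ and $|j|<d$. These numbers are distinct for large $N$. The characters that contribute to the root $(N+j)/m$ are the $\chi_{[\eta^r_u,\eta^r_v]}$ with $r-1-u-v=j$, and this forces $r\geq|j|+1$. Neither such a character nor its dual occurs in $\g^{\otimes s}$ for $s<r$. So it contributes to \eqref{orders} only in weights $d\geq mr+r\geq(m+1)(|j|+1)$.

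Now take the alternating sum over $\ell$ and apply Lemma \ref{stable}. The result is the coefficient of $\tau^j$ in
\[
Z\sum_{r\geq1}\sum_{u,v=0}^{r-1}(-1)^{u+v}\tau^{r-1-u-v}q^{mr}(s_{\eta^r_u}*s_{\eta^r_v})[X].
\]
By \eqref{cauchy} with $A=1-\tau^{-1}$, $B=\tau q^m(1-\tau^{-1})$ and $F=X$, this series is $Z\Phi_m$.

We have shown, for each large integer $N$, that $D^\ell_d/\Delta^\ell_d$ is a product of factors $\nu_i$ and $\nu_i-(N+j)/m$ with exponents as stated. The exponents are bounded independently of $N$. So one set of exponents occurs for infinitely many $N$, and the corresponding identity holds in $\A[\nu_1,\dots,\nu_n]$. Specializing to $\Omega$ gives the lemma.
\end{proof}

We can now prove the two main theorems. Let $\Omega_d$ be the complement in $\Omega$ of the hyperplanes $H_{i,m,j}$ with $(m+1)(|j|+1)\leq d$.

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\nu\in\Omega_d$. By Lemmas \ref{wick} and \ref{terms}, the form on $C_d\otimes_R\C_\nu$ is nondegenerate. This complex has no cohomology in negative degrees by Lemma \ref{shapiro}, and hence none in positive degrees. So $\nu$ is $d$-good, and
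\begin{equation}\label{nondeg}
\text{the form on $\G(\nu)_d$ is nondegenerate for all $\nu\in\Omega_d$.}
\end{equation}
By \eqref{euler}, the graded rank of $\G$ is $Z$. Also $\det_d$ has no zeros on $\Omega_d$, in agreement with Lemma \ref{lead}.

It remains to find the order of $\det_d$ along $H=H_{i,m,j}$. We claim that $H$ contains a $d$-good point. For $m=0$ this follows from Lemma \ref{van2}. For $m\geq1$ we may assume $i=1$, by the symmetry of $C$. Take $N$ to be a large integer and $\nu_1=(N+j)/m$. Since $n\geq3$, we can choose irrational numbers $\nu_2,\dots,\nu_n$ with the required sum. Then Lemma \ref{van1} applies.

Let $\mathcal O$ be the local ring of $H$, a discrete valuation ring. By the claim, $K=C_d\otimes_R\mathcal O$ is the direct sum of a contractible complex and the free module $\G_d\otimes_R\mathcal O$ in degree zero. The form gives a map of complexes $\beta:K\to K^\vee$, where the differential of the dual complex $K^\vee$ is minus the transpose of $Q$. The map $\beta$ is injective, and its cokernel has finite length. Both $K$ and $K^\vee$ have cohomology in degree zero only, and $H^0(\beta)$ is the form on $\G_d\otimes_R\mathcal O$, which is injective. By the long exact sequence, the only cohomology of $\coker\beta$ is $\coker H^0(\beta)$, in degree zero. Taking Euler characteristics of lengths, we get
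\[
\ord_H{\det}_d=\sum_\ell(-1)^\ell\ord_HD^\ell_d.
\]
The right side equals $e_{m,j}(d)$ by Lemmas \ref{wick} and \ref{terms}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
If $\nu$ lies on no hyperplane $H_{i,m,j}$, then $\G(\nu)$ is simple by \eqref{nondeg}. Otherwise let $d=(m+1)(|j|+1)$ be the minimum in the statement, attained at $H=H_{i,m,j}$. By \eqref{nondeg}, the maximal ideal is zero in weights below $d$.

By Theorem \ref{thm2} and Lemma \ref{lead}, $\det_d$ vanishes along $H$. Let $g$ be the rank of $\G_d$, and choose a finite generating set of $\G_d$. All $g\times g$ minors of its Gram matrix vanish at the generic point of $H$, and hence at $\nu$. So the form on $\G(\nu)_d$ has rank less than $g$. But $\dim\G(\nu)_d\geq g$ by semicontinuity. Thus the radical is nonzero in weight $d$.
\end{proof}

\section{Truncations and Level-Rank Duality}

\subsection{} We first relate the simple quotients to ordinary commutants.

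\begin{lem}\label{quot}
Let $\nu\in\Omega$. Suppose that $N\geq\max(d,2)$ is an integer and $\nu_n\notin\Q_{\geq0}$. In weights at most $d$, $\G(\nu)$ is the commutant \eqref{coset} and $\overline{\G(\nu)}$ is $(L_{k_1}\otimes\cdots\otimes L_{k_{n-1}})^{\g[t]}$, compatibly with all products. The graded dimension of the latter is $\langle\ch L_{k_1}\cdots\ch L_{k_{n-1}}/\ch V\rangle$.
\end{lem}

\begin{proof}
Put $M=L_{k_1}\otimes\cdots\otimes L_{k_{n-1}}$. By Lemma \ref{van1}, $\G(\nu)$ agrees with \eqref{coset} in weights at most $d$, and \eqref{coset} maps onto $M^{\g[t]}$. This map preserves the forms. The form on $C(M)$ is nondegenerate, so the form on $H^0(C(M))=M^{\g[t]}$ is nondegenerate. Hence the kernel of the map is the radical. The graded dimension of $M^{\g[t]}$ is the Euler characteristic of $C(M)$, and $\Lambda$ has supercharacter $(\ch V)^{-2}$.
\end{proof}

When $k_1,\dots,k_{n-1}$ are positive integers, $\nu_n$ is negative. Combining Lemma \ref{quot} with the level-rank duality \cite[Theorem 1.2]{JL} recalled in \S1.3, we see that $\G$ also interpolates the Grassmannian and flag cosets.

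\begin{cor}
Let $k_1,\dots,k_{n-1}$ be positive integers, with $K$ and $\mathfrak l$ as in \S1.3, and let $N\geq\max(d,2)$ be an integer. Then $\overline{\G(\nu)}$ agrees with $L_N(\mathfrak{sl}_K)^{\mathfrak l[t]}$ in weights at most $d$, compatibly with all products.
\end{cor}

\subsection{} The hyperplanes with $m\geq1$ interpolate admissible levels with denominator $m$, and this determines the characters of the truncations. By Theorem \ref{thm3} it suffices to treat one of $j$ and $-j$. A \emph{very general} point is one outside a countable union of proper closed subsets. We write $(x\,|\,y)$ for the partition with Frobenius coordinates $x,y$.

\begin{theorem}\label{char}
(1) Let $m\geq1$ and $j\geq0$, and let $\nu$ be a very general point of $H_{i,m,\pm j}$. Then the graded dimension of $\overline{\G(\nu)}$ is
\[
Z\sum_{r\geq0}\sum_{x,y}(-1)^{r+|x|+|y|}\,q^{m(r(j+1)+|x|+|y|)}\,\bigl(s_{(x+j\,|\,y)}*s_{(y+j\,|\,x)}\bigr)[X].
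\]
Here $x$ and $y$ run over the strictly decreasing sequences of $r$ nonnegative integers, $|x|$ is the sum of the entries, and $j$ is added to every entry.

(2) Let $j\geq1$, and let $\nu$ be a very general point of $N=\pm j$. Then $\overline{\G(\nu)}$ has the same graded dimension as the algebra of $GL_j$-invariants in $\Sym(\mathfrak{sl}_j\otimes E_0^{\oplus(n-2)})$.
\end{theorem}

\begin{proof}
The rank of the form on $\G(\nu)_d$ is constant on a dense open subset of the hyperplane. It is therefore enough to compute it on a Zariski dense set.

(1) Assume that $i=1$ and the sign is $+$. Take $N$ to be a large integer with $N+j$ prime to $m$, and take $\nu_2,\dots,\nu_n$ irrational. Such points are dense in $H_{1,m,j}$. By Lemmas \ref{GK} and \ref{quot}, we must compute $\langle\ch L_{k_1}(\ch V)^{n-3}\rangle$.

Put $p=N+j$. The level $k_1=-N+p/m$ is admissible, and the Kac--Wakimoto formula \cite{KW} gives
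\[
\ch L_{k_1}=\ch V\sum_{\gamma\in A_{N-1}}q^{m\sum_a(p\gamma_a^2/2+\rho_a\gamma_a)}\chi_{p\gamma}.
\]
Each summand $p\gamma_a^2/2+\rho_a\gamma_a$ is nonnegative, and it exceeds $N$ if $|\gamma_a|\geq2$. So in weights at most $d$ only vectors $\gamma$ with entries $0,\pm1$ contribute. Let $\gamma$ have entries $1$ in the positions $N-x_1,\dots,N-x_r$ and entries $-1$ in the positions $1+y_1,\dots,1+y_r$. The exponent of $q$ is then $m(r(j+1)+|x|+|y|)$. In particular $x$ and $y$ are bounded in terms of $d$.

In $\rho+p\gamma$, position $N-x_a$ holds $\rho_1+1+x_a+j$, and position $1+y_a$ holds $\rho_N-1-y_a-j$. Exchange these two entries for each $a$, which takes $r$ transpositions. Sorting the resulting vector takes $|x|+|y|$ more. We obtain
\[
\chi_{p\gamma}=(-1)^{r+|x|+|y|}\chi_{[(x+j\,|\,y),\,(y+j\,|\,x)]}.
\]
For $m=1$ this is the stable Weyl--Kac formula of \cite{Pa}. Lemma \ref{stable} now gives (1).

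(2) Take $N=j$. Choose all the $\nu_i$ irrational, with $k_1$ outside the finite exceptional set of Lemma \ref{van2}. Such points are dense. Evaluation maps $\G(\nu)_d$ onto the weight $d$ part of \eqref{coset} for $\mathfrak{sl}_j$ and preserves the forms. For $j=1$ this commutant is $\C\one$. For $j\geq2$ all the $V^{k_i}$ are simple. As in the proof of Lemma \ref{quot}, the form on the commutant is then nondegenerate, and its graded dimension is $\langle(\ch V)^{n-2}\rangle$.
\end{proof}

\section{Applications and Examples}

In this section $n=3$. Let $\mathcal O$ be the local ring of a prime divisor $H\subset\Omega$, and let $\mathbb K$ be the fraction field of $R$. An \emph{$\mathcal O$-form} of $\G$ is a graded vertex $\mathcal O$-subalgebra of $\G\otimes_R\mathbb K$ that contains the conformal vector and is a lattice in each weight.

\begin{cor}\label{intrinsic}
There is an $\mathcal O$-form whose reduction modulo the maximal ideal of $\mathcal O$ is simple if and only if $H$ is not one of the hyperplanes $H_{i,m,j}$.
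\end{cor}

\begin{proof}
If $H$ is not on the list, $\G\otimes_R\mathcal O$ is such a form by Theorem \ref{thm2}. Let $H=H_{i,m,j}$ and $d=(m+1)(|j|+1)$. By Lemma \ref{lead}, $\det_d$ has order exactly one along $H$. The weight zero part of any $\mathcal O$-form is $\mathcal O\one$, so the invariant bilinear form takes values in $\mathcal O$ on it. Its Gram determinant in weight $d$ differs from $\det_d$ by a unit times a square. This determinant thus has odd order, and the reduction has a nonzero radical.
\end{proof}

We have $Z=1+q^2+2q^3+5q^4+8q^5+20q^6+\cdots$. Theorem \ref{thm2} gives
\begin{align*}
{\det}_2&=(N^2-1)\,k_1k_2k_3,\\
{\det}_3&=(N^2-1)^2(N^2-4)\prod_{i=1}^3k_i^2(2k_i+N),\\
{\det}_4&=(N^2-1)^5(N^2-4)^2(N^2-9)\prod_{i=1}^3k_i^5(k_i^2-1)(2k_i+N)^2(3k_i+2N).
\end{align*}
The first is the numerator of the central charge $(N^2-1)k_1k_2k_3/(\nu_1\nu_2\nu_3)$.

On the plane $k_1=1$, which is $H_{1,1,1}$, Theorem \ref{char} gives
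\[
Z\cdot(1-q^4-2q^5-7q^6+\cdots)=1+q^2+2q^3+4q^4+6q^5+12q^6+\cdots,
\]
in agreement with the character $\prod_{a\geq2}(1-q^a)^{1-a}$ of $\mathcal W_\infty$.

For $j=0$ the series in Theorem \ref{char} can be summed. We have
\[
\sum_\la(-1)^{|\la|}s_\la*s_{\la'}=\prod_{a\geq1}(1+p_a)^{-1},
\]
so the generic truncation on the plane $m\nu_i=N$ has character
\[
\prod_{a\geq1}\frac{1-q^a}{1-q^a-q^{2a}-\cdots-q^{ma}}.
\]
It is $1$ for $m=1$, where $k_i=0$, and it tends to $Z$ as $m\to\infty$.

\end{document}
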